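\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{property}{Property}
\newtheorem{assumption}{Assumption}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ms}[1]{\|#1\|_{\mathrm{ms}}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cB}{\mathcal{B}}\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}\newcommand{\cI}{\mathcal{I}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}\newcommand{\cP}{\mathcal{P}}\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bd}{\boldsymbol{d}}\newcommand{\be}{\boldsymbol{e}}\newcommand{\bff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}\newcommand{\bH}{\boldsymbol{H}}\newcommand{\bmm}{\boldsymbol{m}}
\newcommand{\bp}{\boldsymbol{p}}\newcommand{\bq}{\boldsymbol{q}}\newcommand{\bs}{\boldsymbol{s}}
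\newcommand{\bu}{\boldsymbol{u}}\newcommand{\bv}{\boldsymbol{v}}\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bx}{\boldsymbol{x}}\newcommand{\by}{\boldsymbol{y}}\newcommand{\bz}{\boldsymbol{z}}
\newcommand{\bphi}{\boldsymbol{\phi}}\newcommand{\bchi}{\boldsymbol{\chi}}
\newcommand{\bxi}{\boldsymbol{\xi}}\newcommand{\bth}{\boldsymbol{\theta}}
\newcommand{\bnu}{\boldsymbol{\nu}}\newcommand{\bdel}{\boldsymbol{\delta}}
\newcommand{\beps}{\boldsymbol{\epsilon}}

\begin{document}
\title{Decentralized learning under subspace constraints\\ with a vanishing bit rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study networks of agents that learn from streaming data with a constant step-size $\mu$, under a subspace constraint, and over digital links. The known quantized strategies for this problem reach a mean-square error of order $\mu$ with $\Theta(1)$ bits per iteration. We show that $O(\mu)$ bits per iteration give the same orders of error and convergence speed, and that no smaller order does on fixed-rate links. It is enough for each link to carry \emph{one bit every $\Theta(1/\mu)$ iterations}, even if the gradient noise is unbounded and has only a finite variance. We also determine what further bits are worth. With $R$ bits per iteration on average, the network can follow the centralized stochastic gradient recursion to within mean-square distance $O(\mu^2/R)$. For small $R$ above a constant multiple of $\mu$, no protocol improves on this order in any nondegenerate problem with independent data. In a Gaussian tracking model, the least error achievable by any protocol therefore exceeds that of the centralized Kalman filter by $\Theta(\mu^2/R)$.
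\end{abstract}

\section{Introduction}
Sensors, phones and vehicles acquire data much faster than their radios can forward it. When such devices learn cooperatively, the number of bits exchanged per data sample is often what limits the design. Constant step-size algorithms are attractive in this setting because they keep adapting when the environment changes. For the same reason they never stop communicating, and it matters how low their bit rate can be.

Consider $N$ agents, where agent $k$ has a parameter vector $w_k\in\mathbb{R}^{M_k}$ and a convex cost $J_k(w_k)$. Let $w=\col\{w_1,\ldots,w_N\}\in\mathbb{R}^M$. The network seeks
\begin{equation}\label{eq:problem}
w^o=\arg\min_{w\in\mathrm{Range}(\cU)}J(w),\qquad J(w)\triangleq\sum_{k=1}^NJ_k(w_k),
\end{equation}
where $\cU$ is $M\times P$, $P<M$, and $\cU^\top\cU=I_P$. Consensus, coupled optimization and learning under graph smoothness all have this form~\cite{subspace}. Agent $k$ hears only from a neighborhood $\cN_k$, which includes $k$. As in~\cite{subspace,source}, we are given a block matrix $\cA=[A_{k\ell}]$, not necessarily symmetric, with $A_{k\ell}=0$ for $\ell\notin\cN_k$ and
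\begin{equation}\label{eq:A}
\cA\,\cU=\cU,\qquad \cU^\top\cA=\cU^\top,\qquad\rho(\cA-\cP)<1,\qquad\text{where }\cP\triangleq\cU\cU^\top .
\end{equation}
At iteration $i$, agent $k$ obtains one stochastic approximation $\bg_{k,i}(\cdot)$ of its gradient. Write $\bg_i(w)=\col\{\bg_{k,i}(w_k)\}$. A fusion center with access to all the data could run
\begin{equation}\label{eq:central}
\bw^c_i=\cP\big(\bw^c_{i-1}-\mu\,\bg_i(\bw^c_{i-1})\big),\qquad\bw^c_0=0 .
\end{equation}
This benchmark converges at rate $1-\Theta(\mu)$ to a mean-square error of order $\mu$.

Nassif, Vlaski, Carpentiero, Matta, Antonini and Sayed~\cite{source} proposed a differentially quantized strategy for~\eqref{eq:problem}. Their main theorem states that its estimates $\bw_i$ satisfy
\begin{equation}\label{eq:old}
\limsup_{i\to\infty}\E\|\bw_i-w^o\|^2=O(\mu)+\overline\sigma_q^2\,O(\mu^{-1}),
\end{equation}
where $\overline\sigma_q^2$ is the absolute quantization noise. They also show that a variable-rate quantizer makes this error $O(\mu)$ with $O(1)$ bits per iteration, on average and in steady state. The later work~\cite{def} adds error feedback and makes the leading error term independent of the compression, again with $O(1)$ bits per iteration. To our knowledge, this is the best finite-bit guarantee available for~\eqref{eq:problem}. Both strategies transmit at every iteration, so neither rate vanishes with $\mu$.

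In this work we lower the bit rate by a factor of order $1/\mu$, and we show that the new order is optimal. Sec.~\ref{sec:quant} describes the quantizers and Sec.~\ref{sec:alg} the strategy. In Sec.~\ref{sec:analysis} we prove that fixed-rate links of $O(\mu)$ bits per iteration suffice for error $O(\mu)$ and convergence rate $1-\Theta(\mu)$. We also prove that, for nondegenerate problems with independent data,
\begin{equation}\label{eq:law}
\inf_{\text{protocols of rate }R}\ \limsup_{i\to\infty}\E\|\bw_i-\bw_i^c\|^2=\Theta\Big(\frac{\mu^2}{R}\Big),\qquad C_0\mu\le R\le R_0,
\end{equation}
where $R$ is the average number of bits per link and iteration, and $C_0,R_0$ are constants. Secs.~\ref{sec:insights} and~\ref{sec:track} draw the consequences.

\noindent\textbf{Notation:} Boldface marks random vectors and matrices. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\rho(\cdot)$ for the spectral radius, and $\col\{\cdot\}$ for vertical stacking. We set $\ms{\bx}=(\E\|\bx\|^2)^{1/2}$ and $(t)_+=\max\{t,0\}$. The letters $C$ and $c$ denote positive constants that may change from line to line. Like the constants in $O(\cdot)$ and $\Theta(\cdot)$, they never depend on $\mu$, on $R$, on the block length $T$ introduced below, or on time.

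\section{Quantizers}\label{sec:quant}
Our first result holds for every compression operator $\cC:\mathbb{R}^L\to\mathbb{R}^L$, random or deterministic, of the following type~\cite{def}.

\begin{property}[Bounded distortion]\label{prop}
There are $\beta_c\in[0,1)$ and $\sigma\ge0$ such that $\E\|x-\cC(x)\|^2\le\beta_c^2\|x\|^2+\sigma^2$ for all $x$.
\end{property}

This covers all the quantizers of~\cite{source}. Indeed, suppose $\mathcal Q$ is unbiased and $\E\|x-\mathcal Q(x)\|^2\le\beta_q^2\|x\|^2+\sigma_q^2$, with $\beta_q$ arbitrary. Then $\mathcal Q/(1+\beta_q^2)$ uses the same bits and has Property~\ref{prop} with $\beta_c^2=\beta_q^2/(1+\beta_q^2)$ and $\sigma=\sigma_q$. For the bit rate results we use two specific quantizers.

\smallskip\noindent\textbf{Example 1 (Uniform quantizer with variable-rate coding).} Round each entry of $x$ to the nearest multiple of $\Delta$. Property~\ref{prop} holds with $\beta_c=0$ and $\sigma^2=L\Delta^2/4$. The prefix code of~\cite{anq}, also used in~\cite{source}, writes an integer $j$ with $1+\lceil\log_2(|j|+1)\rceil$ ternary digits. At two bits per digit, the message for $x$ has at most
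\begin{equation}\label{eq:length}
2L\big(2+\log_2(2+\|x\|/\Delta)\big)\quad\text{bits}.
\end{equation}

\noindent\textbf{Example 2 (Fixed-rate zooming quantizer).} Fix $\eta\in(0,1]$, $\vartheta\in(0,1)$, $\Lambda>1$ and $r_{\min}\in(0,1]$. The quantizer keeps a range $r$, initially $1$, and treats an input $x$ as follows.
\begin{itemize}
\item If $\|x\|\le r$, it rounds each entry to the nearest multiple of $2\eta r/\sqrt L$, so the error has norm at most $\eta r$. It then replaces $r$ by $\max\{\vartheta r,r_{\min}\}$.
\item If $\|x\|>r$, it signals an \emph{overflow} and outputs $0$. It then replaces $r$ by $\Lambda r$.
\end{itemize}
There are at most $1+(2+\sqrt L/\eta)^L$ possible messages, so all of them can be given the same length. The receivers reconstruct $r$ from the messages. This quantizer does not have Property~\ref{prop} and is analyzed separately.

\section{Decentralized learning with infrequent quantized communication}\label{sec:alg}
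\subsection{Block differential quantization approach}
Divide time into blocks $\cI_n=\{(n-1)T+1,\ldots,nT\}$, and let $\cL=I_M-\cA$, with blocks $\cL_{k\ell}$. Agent $k$ keeps an estimate $\bx_{k,n}$, a correction $\bv_{k,n}$, and a predictor $\bphi_{k,n}$ that its listeners replicate. All three start at zero. At the end of block $n$ it computes
\begin{subequations}\label{eq:alg}
\begin{align}
\bx_{k,n}&=\bx_{k,n-1}-\mu\sum_{i\in\cI_n}\bg_{k,i}(\bx_{k,n-1})-\gamma\Big(\bv_{k,n-1}+\sum_{\ell\in\cN_k}\cL_{k\ell}\bphi_{\ell,n-1}\Big),\\
\bv_{k,n}&=\bv_{k,n-1}+\gamma\kappa\sum_{\ell\in\cN_k}\cL_{k\ell}\bphi_{\ell,n-1},\\
\bphi_{k,n}&=\bphi_{k,n-1}+\cC_k(\bchi_{k,n}),\qquad\bchi_{k,n}\triangleq\bx_{k,n}-\bphi_{k,n-1}.
\end{align}
\end{subequations}
Here $\gamma>0$ is a mixing parameter, and $\kappa$ is any fixed number with $0<\kappa\le1-\rho(\cA-\cP)$. The estimate of agent $k$ at iteration $i$ is $\bw_{k,i}=\bx_{k,\lfloor i/T\rfloor}$.

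Each agent evaluates one stochastic gradient per iteration, as in~\cite{source}, and broadcasts the single message $\cC_k(\bchi_{k,n})$ per block. That message is first needed at the end of block $n+1$, so its bits can be spread over $T$ iterations. In the \emph{fixed-rate version} of the strategy, each $\cC_k$ is a copy of the quantizer of Example~2, and $\bx_{k,n}$ is overwritten by $\bphi_{k,n}$ after~\eqref{eq:alg}. An agent that overflows thus discards its update.

\smallskip\noindent\textbf{Remark 1 (Blocks alone do not suffice).} Apply the strategy of~\cite{source} to blocks of $T$ exact gradients of $J(w)=\frac12\|w-w^\star\|^2$, without quantization. Its fixed point solves $x=\cA'((1-\mu T)x+\mu Tw^\star)$, where $\cA'=I-\gamma\cL$. Unless $\cA'(I-\cP)w^\star=0$, this point lies at distance $\Theta(\mu T)$ from $\mathrm{Range}(\cU)$ for small $\mu T$. A squared error $O(\mu)$ then forces $T=O(\mu^{-1/2})$. The correction $\bv_{k,n}$ removes this bias and permits $T=\Theta(1/\mu)$.

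\subsection{Related work}
The components of~\eqref{eq:alg} are known. Updates in which quantization leaves the network average intact appear in~\cite{carli,choco}. The proportional--integral correction is that of~\cite{kia}, and it was combined with compression in~\cite{yi}. Recursion~\eqref{eq:alg} is a block version of these methods with matrix weights. Other bias-corrected compressed methods include LEAD~\cite{lead}, BEER~\cite{beer}, which uses mini-batches, and the recent CED-EF~\cite{cedef}. These three treat consensus with symmetric weights and compressors with purely relative error, a model that presupposes some high-precision transmission~\cite{anq}. That large batches reduce the number of exchanges in such methods is well understood. Bias correction with local updates was proposed for~\eqref{eq:problem} in~\cite{exact}, and analyzed there for symmetric $\cA$, one update per exchange, and no quantization. Finite-bit linear convergence with exact gradients is established in~\cite{anq}.

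For a fixed unknown parameter, communication can die out as the estimates settle~\cite{he,ke}, and server-based schemes can use logarithmically many bits in total~\cite{salgia,maity}. Closest to our fixed-rate scheme, Maity and Mitra~\cite{maity} combine batching with an adaptive quantizer range for temporal-difference learning. They consider one agent, an exact downlink and sub-Gaussian noise, and obtain high-probability bounds over a given horizon. We require mean-square bounds at all times, with every link quantized, and overflows cannot be excluded.

Zooming quantizers come from control theory~\cite{brockett,nair}. Our potential function is modeled on that of Nair and Evans~\cite{nair}, who assume more than two noise moments. A distortion proportional to $1/R$ is known for causal coding of a Wiener process over one link~\cite{guo}, and~\eqref{eq:law} is a counterpart for learning over networks. The auxiliary sequence at the end of Appendix~\ref{app:mse} is a standard device~\cite{stich}.

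Our contributions are the following.
\begin{itemize}
\item We replace~\eqref{eq:old} by a bound that holds for all block lengths up to $\Theta(1/\mu)$, has the centralized leading constant and convergence exponent, and allows the minimizer to drift (Theorem~\ref{th:mse}).
\item We show that fixed-rate links of $O(\mu)$ bits per iteration suffice under second-moment noise conditions, and that this order is necessary (Theorems~\ref{th:fixed} and~\ref{th:lower}(b)).
\item We prove both sides of~\eqref{eq:law} (Theorems~\ref{th:rate} and~\ref{th:lower}(a)). The lower bound holds problem by problem, and for all protocols, including event-triggered ones.
\end{itemize}

\section{Mean-square and bit rate analysis}\label{sec:analysis}
\subsection{Modeling assumptions}
\begin{assumption}[Costs]\label{as:cost}
Each $J_k$ is twice differentiable, and there are $0<\lambda\le h$ such that $0\le\nabla^2J(w)\le hI_M$ and $\cU^\top\nabla^2J(w)\,\cU\ge\lambda I_P$ for all $w$.
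\end{assumption}
Integrating the Hessian along a segment gives, for any $w,w'$,
\begin{equation}\label{eq:mvt}
\nabla J(w)-\nabla J(w')=H(w-w'),\qquad\|H\|\le h,\qquad\|I-t\,\cU^\top H\cU\|\le1-t\lambda\quad(0\le t\le1/h).
\end{equation}
We set $b=\nabla J(w^o)$. Optimality of $w^o$ gives $\cU^\top b=0$.

To cover tracking, we let the costs be translated by a process $\bth_i=\bth_{i-1}+\mu\bd_i$, with $\bth_0=0$ and $\bd_i\in\mathrm{Range}(\cU)$. The target and the gradient noise $\bs_i(\cdot)$ are defined by
\begin{equation}
\bw^o_i=w^o+\bth_i,\qquad\bg_i(w)=\nabla J(w-\bth_{i-1})-\bs_i(w).
\end{equation}
The \emph{stationary case} is $\bd_i=0$. Let $\cF_i$ be the history of the network and the drift through iteration $i$, and write $\E_i$ for expectation given $\cF_i$.

\begin{assumption}[Gradient noise and drift]\label{as:noise}
For every $\cF_{i-1}$-measurable $\bw$, the vectors $\bs_i(\bw)$ and $\bd_i$ have zero mean and are uncorrelated given $\cF_{i-1}$. Moreover, $\E_{i-1}\|\bd_i\|^2\le\sigma_d^2$ and
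\begin{align}
\E_{i-1}\|\bs_i(\bw)\|^2&\le\beta_s^2\|\bw-\bw^o_{i-1}\|^2+\sigma_s^2,\\
\E_{i-1}\|\cU^\top\bs_i(\bw)\|^2&\le\beta_s^2\|\bw-\bw^o_{i-1}\|^2+\sigma_u^2,\qquad\sigma_u\le\sigma_s.\label{eq:su}
\end{align}
\end{assumption}
Condition~\eqref{eq:su} is no restriction, since $\sigma_u=\sigma_s$ is allowed. It lets the bounds reflect the gain from cooperation.

\begin{assumption}[Quantizers]\label{as:quant}
Given everything generated before it is applied, $\cC_k$ has Property~\ref{prop} with parameters $\beta_c$ and $\sigma_{c,k}$. We set $\sigma_c^2=\sum_k\sigma_{c,k}^2$.
\end{assumption}
In the stationary case these are the conditions of~\cite{source}, with the noise conditioned on the whole past as in~\cite{subspace}, and with biased quantizers allowed. The next assumption is used only to compare the network with~\eqref{eq:central} run on the same data.

\begin{assumption}[Sampled gradients]\label{as:iid}
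We have $\bg_{k,i}(w_k)=\nabla L_k(w_k-\bth_{k,i-1};\by_{k,i})$ for loss functions $L_k$. The samples $\by_i=\{\by_{k,i}\}_{k=1}^N$ are i.i.d.\ over $i$, with a law that does not depend on $\mu$. The family $\{\by_j\}_{j>i}$ is independent of $\cF_i$ and the drift process taken together. Finally, after enlarging $\beta_s$ if needed, $\E_{i-1}\|\bs_i(\bw)-\bs_i(\bw')\|^2\le\beta_s^2\|\bw-\bw'\|^2$ for all $\cF_{i-1}$-measurable $\bw,\bw'$.
\end{assumption}
The last condition holds for least-squares and logistic losses when the regressors have finite fourth moments. Under Assumption~\ref{as:iid}, the vectors $\bs^o_i\triangleq\bs_i(\bw^o_{i-1})=b-\col\{\nabla L_k(w_k^o;\by_{k,i})\}$ are i.i.d., with zero mean and finite variance.

\subsection{Network error vector recursion}
Let $\alpha=\mu T$, and let the columns of $\cV$ be an orthonormal basis of $\mathrm{Range}(\cU)^\perp$. By~\eqref{eq:A}, $\cL=\cV\cB\cV^\top$ with $\cB=I-\cV^\top\cA\cV$, and every eigenvalue of $\cB$ has real part at least $1-\rho(\cA-\cP)\ge\kappa$. We drop the index $k$ to denote stacked vectors, and note that $\cU^\top\bv_n=0$ for all $n$. Define
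\begin{gather*}
\bmm_n=\cU^\top(\bx_n-\bw^o_{nT}),\qquad\bp_n=\cV^\top\bx_n,\qquad\bq_n=\cV^\top(\bv_n+\alpha b/\gamma),\qquad\bxi_n=\col\{\bp_n,\bq_n\},\\
\be_n=\bx_n-\bphi_n,\qquad\bu_n=-\mu\sum_{i\in\cI_n}\big(\bg_i(\bx_{n-1})-b\big).
\end{gather*}
Then $\bx_n-\bw^o_{nT}=\cU\bmm_n+\cV\bp_n$, and~\eqref{eq:alg} becomes
\begin{align}
\bmm_n&=\bmm_{n-1}+\cU^\top\bu_n-\mu\textstyle\sum_{i\in\cI_n}\cU^\top\bd_i,\label{eq:m}\\
\bxi_n&=(I+\gamma F)\bxi_{n-1}+\gamma E\be_{n-1}+\col\{\cV^\top\bu_n,0\},\label{eq:xi}\\
\bchi_n&=\be_{n-1}+\bu_n-\gamma\cV\big(\cB\bp_{n-1}+\bq_{n-1}-\cB\cV^\top\be_{n-1}\big),\qquad\be_n=\bchi_n-\cC(\bchi_n),\label{eq:chi}
\end{align}
where
\[
F=\begin{bmatrix}-\cB&-I\\ \kappa\cB&0\end{bmatrix},\qquad E=\begin{bmatrix}\cB\cV^\top\\-\kappa\cB\cV^\top\end{bmatrix}.
\]
The quantization error does not enter~\eqref{eq:m} directly, and no recursion has a constant forcing term.

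All eigenvalues of $F$ have negative real part, even when $\cA$ is not symmetric. To see this, let $\col\{p,q\}$ be an eigenvector with eigenvalue $\omega$. Then $q=-(\cB+\omega I)p$, so $p\ne0$ and $(\omega+\kappa)\cB p=-\omega^2p$. If $\mathrm{Re}\,\omega\ge0$, then $\cB$ has the eigenvalue
\[
-\frac{\omega^2}{\omega+\kappa}=\kappa-\omega-\frac{\kappa^2}{\omega+\kappa}.
\]
Its real part is less than $\kappa$, which is a contradiction.

Hence $F^\top X+XF=-I$ has a positive definite solution $X$. Put $|\xi|=(\xi^\top X\xi)^{1/2}$ and $a=1/(4\|X\|)$. Choose $K\ge1$ such that, for all $\xi=\col\{p,q\}$, $e$ and $u$,
\[
\|p\|\le K|\xi|,\quad|Ee|\le K\|e\|,\quad|\col\{\cV^\top u,0\}|\le K\|u\|,\quad\|\cB p+q-\cB\cV^\top e\|\le K(|\xi|+\|e\|).
\]
From now on we fix a mixing parameter with
\begin{equation}\label{eq:gamma}
0<\gamma\le\min\Big\{\frac1{2\|F^\top XF\|},\ \frac{1-\beta_c}{K+2K^2/a+a/2}\Big\},
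\end{equation}
where $\beta_c$ is read as $0$ for the fixed-rate version. The first bound gives
\begin{equation}\label{eq:fast}
|(I+\gamma F)\xi|^2\le|\xi|^2-\tfrac\gamma2\|\xi\|^2\le(1-2a\gamma)|\xi|^2,\qquad\text{so that}\qquad|(I+\gamma F)\xi|\le(1-a\gamma)|\xi|.
\end{equation}

\subsection{Mean-square-error stability}
\begin{theorem}[Mean-square error]\label{th:mse}
Run~\eqref{eq:alg} under Assumptions~\ref{as:cost}--\ref{as:quant}, and let
\[
\sigma_\star^2=\sigma_u^2+\sigma_d^2,\qquad\zeta=\mu\sqrt T(\sigma_s+\sigma_d)+\sigma_c .
\]
There are $C$ and $\alpha_0\in(0,1/(2C)]$, depending only on $\cA,\kappa,\gamma,\lambda,h,\beta_s$, such that the following hold whenever $\mu T\le\alpha_0$.

(a) For all $i\ge0$,
\begin{equation}\label{eq:main}
\ms{\bw_i-\bw_i^o}\le\sigma_\star\sqrt{\frac{\mu}{2\lambda}}+C\zeta+C(\|w^o\|+\|b\|)\,e^{-(1-C\mu T)\lambda\mu i}.
\end{equation}

(b) If Assumption~\ref{as:iid} also holds, then $\limsup_{i\to\infty}\E\|\bw_i-\bw^c_i\|^2\le C\zeta^2$.
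\end{theorem}
\begin{proof}See Appendix~\ref{app:mse}.\end{proof}

Since $\mu^2T\le\alpha_0\mu$, the steady-state mean-square error is $O(\mu)+O(\sigma_c^2)$ even when the agents exchange one message every $\Theta(1/\mu)$ iterations.

\subsection{Achievable bit rates}
The \emph{average rate} of a link is $\limsup_{i\to\infty}i^{-1}\E[\text{bits carried during iterations }1,\ldots,i]$.

\begin{theorem}[Variable rate]\label{th:rate}
Let Assumptions~\ref{as:cost} and~\ref{as:noise} hold. There are constants $B,C_0,C$ with the following property. For $C_0\mu\le R\le1$, run~\eqref{eq:alg} with $T=\lceil B/R\rceil$ and the quantizer of Example~1 with $\Delta=\mu\sqrt T$. Then every link has average rate at most $R$, and~\eqref{eq:main} holds with $\zeta\le C\mu/\sqrt R$. If Assumption~\ref{as:iid} also holds, then
\begin{equation}\label{eq:upper}
\limsup_{i\to\infty}\E\|\bw_i-\bw^c_i\|^2\le C\mu^2/R.
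\end{equation}
\end{theorem}
\begin{proof}See Appendix~\ref{app:rate}.\end{proof}

Like the rate bounds of~\cite{source,def}, Theorem~\ref{th:rate} controls only a long-run average. The next result limits every message, including those sent during the transient.

\begin{theorem}[Fixed rate]\label{th:fixed}
Consider the stationary case under Assumptions~\ref{as:cost} and~\ref{as:noise}.

(a) There are positive constants $\alpha_1,\eta,\vartheta,\Lambda,\Gamma,\mu_0,c,C$, independent of $\mu$, $w^o$ and $b$, with the following property. For $\mu\le\mu_0$, the fixed-rate version with $T=\lceil\alpha_1/\mu\rceil$ and $r_{\min}=\Gamma\sqrt\mu$ runs on links that carry one bit every $\lceil c/\mu\rceil$ iterations, and
\begin{equation}\label{eq:fixed}
\E\|\bw_i-w^o\|^2\le C\mu+C(1+\|w^o\|+\|b\|)^4e^{-c\mu i}\qquad\text{for all }i\ge0.
\end{equation}

(b) Let Assumption~\ref{as:iid} also hold, and let $\varepsilon>0$. The constants can be chosen, depending also on $\varepsilon$ and on the law of $\bs_i^o$, so that in addition $\limsup_{i\to\infty}\E\|\bw_i-\bw^c_i\|^2\le\varepsilon\mu$.
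\end{theorem}
\begin{proof}See Appendix~\ref{app:fixed}.\end{proof}

\subsection{Necessary bit rates}
In a general \emph{protocol}, each link delivers at iteration $i$ an arbitrary $\cF_i$-measurable binary string, which may be empty. The estimate $\bw_{k,i}$ is any measurable function of the agent's own observations $\{\bg_{k,j}(\cdot)\}_{j\le i}$, the strings it has received together with their arrival times, and a random seed included in $\cF_0$. Silence is free of charge, although it may convey information. Let $\cP_{k\ell}$ denote the blocks of $\cP$.

\begin{theorem}[Lower bounds]\label{th:lower}
Fix an agent $k$.

(a) Let Assumptions~\ref{as:cost}, \ref{as:noise} and~\ref{as:iid} hold. Suppose that $\by_{k,i}$ is independent of $\{\by_{\ell,i}\}_{\ell\ne k}$, and that the problem is nondegenerate in the sense that $\sum_{\ell\ne k}\cP_{k\ell}\bs^o_{\ell,i}$ is not almost surely zero. There are $c,\mu_0,R_0>0$ such that, for $\mu\le\mu_0$ and $0\le R\le R_0$, every protocol whose links into $k$ have average rate at most $R$ satisfies
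\begin{equation}\label{eq:lower}
\limsup_{i\to\infty}\E\|\bw_{k,i}-\bw^c_{k,i}\|^2\ge\frac{c\,\mu^2}{R+\mu}.
\end{equation}

(b) Suppose that $\cP_{k\ell}f\ne0$ for some $\ell\ne k$ and some unit vector $f$. For $t\in[0,1]$, consider the stationary problem with exact gradients, $J_\ell(w_\ell)=\frac12\|w_\ell-tf\|^2$, and $J_j(w_j)=\frac12\|w_j\|^2$ for $j\neq\ell$. Fix $c,C>0$. Suppose that a protocol delivers bits to agent $k$ on a fixed schedule, at most $Ri$ in total by each iteration $i$, and that
\[
\E\|\bw_{k,i}-w_k^o\|^2\le C(\mu+e^{-c\mu i})\qquad\text{for all }i\text{ and }t .
\]
Then $R\ge(1-o(1))\,c\mu/(2\ln2)$ as $\mu\to0$.
\end{theorem}
\begin{proof}See Appendix~\ref{app:lower}.\end{proof}

\section{Theorems~\ref{th:mse}--\ref{th:lower}: insights and observations}\label{sec:insights}
The main conclusion is that the bit rate needed for adaptive learning is proportional to the step-size. Theorem~\ref{th:fixed}(a) gives the error order and convergence order of~\cite{source} with $O(\mu)$ bits per iteration in place of $\Theta(1)$. Theorem~\ref{th:lower}(b) shows that~\eqref{eq:fixed} is impossible on fixed-rate links of $o(\mu)$ bits per iteration.

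First, Theorem~\ref{th:mse} sharpens~\eqref{eq:old} already for $T=1$. The factor $\mu^{-1}$ on the quantization noise disappears, as one expects from~\cite{choco,def}. So does the vector $b$, which enters the $O(\mu)$ term in~\cite{source}. The leading constant cannot be lowered for~\eqref{eq:central} itself: when $\nabla^2J=\lambda I$ and the noise is additive with the stated variances, its steady-state error is $\mu\sigma_\star^2/(\lambda(2-\mu\lambda))$.

Second, \eqref{eq:upper} and~\eqref{eq:lower} together prove~\eqref{eq:law}. Under the conditions of Theorem~\ref{th:lower}(a), the mean-square distance from the centralized iterates can therefore be made $o(\mu)$ \emph{if and only if} $R/\mu\to\infty$. In that case the triangle inequality shows that every agent has the steady-state mean-square deviation of~\eqref{eq:central} up to $o(\mu)$. For example, $R=\mu\ln\ln(1/\mu)$ is enough, whereas~\cite{def} uses a constant rate. The reason for the form of~\eqref{eq:law} is that $\bw^c_i$ moves by about $\mu\sqrt T$ in $T\le1/\mu$ iterations. A bounded number of bits describes this motion to the same order of accuracy, and an agent that hears nothing cannot predict it.

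Third, a lower bound has to involve speed or continued adaptation. In a stationary problem the agents could stop the scheme of Theorem~\ref{th:fixed} after $O(\mu^{-1}\ln(1/\mu))$ iterations. They would keep an error $O(\mu)$ forever, having sent $O(\ln(1/\mu))$ bits per link. Part (b) of Theorem~\ref{th:lower} accounts for speed, and part (a) for adaptation.

Finally, optimality here concerns the orders in $\mu$ and $R$ for a given network and problem. We have not optimized the constants, and those of Theorem~\ref{th:fixed} are very conservative in $N$. For the fixed-rate version we claim neither the full law~\eqref{eq:law} nor a guarantee under drift.

\section{Tracking ability}\label{sec:track}
The following example shows that~\eqref{eq:law} can govern the estimation error itself. Let $N\ge2$, $M_k=1$ and $\cU=N^{-1/2}\col\{1,\ldots,1\}$. Agent $k$ observes $o_{k,i}=\theta_{i-1}+y_{k,i}$, where the $y_{k,i}$ are independent zero-mean Gaussian variables of variance $\sigma^2>0$. The scalar $\theta_i$ is an independent Gaussian random walk started at $0$, with zero-mean increments of variance $\mu\Pi$, where
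\[
\Pi\triangleq\frac{\mu\sigma^2}{N(1-\mu)} .
\]
Thus $\mu$ now parametrizes the speed of the drift. Fix $k$. Let $\mathrm{MSE}^\star(R)$ be the infimum of $\limsup_i\E(w_{k,i}-\theta_i)^2$ over all protocols with average link rates at most $R$, whose messages depend only on the observations so far and on an independent seed.

\begin{corollary}[Optimal tracking error]
For small $\mu$ and $C_0\mu\le R\le R_0$, we have $\mathrm{MSE}^\star(R)=\Pi+\Theta(\mu^2/R)$.
\end{corollary}
\begin{proof}
Take $L_k(w;y)=\frac12(w-y)^2$, so that the stochastic gradient is $w-o_{k,i}$. For $\mu\le\frac12$, the hypotheses of Theorems~\ref{th:rate} and~\ref{th:lower}(a) hold with $\sigma_d^2=2\sigma^2$. Let $\bar o_i$ be the average of the $N$ observations. Every entry of $\bw^c_i$ equals $w^c_i=w^c_{i-1}+\mu(\bar o_i-w^c_{i-1})$.

The conditional mean $\hat\theta_i$ of $\theta_i$ given all observations through $i$, and its error variance $\Pi_i$, obey the Kalman recursions
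\[
\hat\theta_i=\hat\theta_{i-1}+\mu_i(\bar o_i-\hat\theta_{i-1}),\qquad\mu_i=\frac{\Pi_{i-1}}{\Pi_{i-1}+\sigma^2/N},\qquad\Pi_i=(1-\mu_i)\Pi_{i-1}+\mu\Pi,\qquad\Pi_0=0 .
\]
The sequence $\Pi_i$ increases to the unique positive fixed point $\Pi$, so $\mu_i\to\mu$. Since
\[
w^c_i-\hat\theta_i=(1-\mu)(w^c_{i-1}-\hat\theta_{i-1})+(\mu-\mu_i)(\bar o_i-\hat\theta_{i-1}),
\]
we get $w_i^c-\hat\theta_i\to0$ in mean square. By orthogonality, every protocol has $\E(w_{k,i}-\theta_i)^2=\Pi_i+\E(w_{k,i}-\hat\theta_i)^2$. The limit superior of this quantity is $\Pi+\limsup_i\E(w_{k,i}-w^c_i)^2$. Now apply~\eqref{eq:upper} and~\eqref{eq:lower}.
\end{proof}

\section{Conclusion}
We showed that decentralized learning under subspace constraints needs a bit rate only of the order of the step-size, and that this rate can be imposed as a hard limit on every link. With variable-rate coding, the least mean-square distance from the centralized recursion is of order $\mu^2/R$. The sharp constant in this law, and its dependence on the topology, remain open.

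\appendices
\section{Mean-square-error analysis}\label{app:mse}
Here $C$ depends only on $\cA,\kappa,\gamma,\lambda,h,\beta_s$. We start from $\alpha_0=\min\{1,1/h\}$ and decrease it finitely many times. All iterates are square integrable by induction. We use $\mu^2T=\mu\alpha\le\alpha^2$ and $\alpha\sqrt\mu\le\mu\sqrt T$. Let
\[
D_n=\ms{\bmm_n},\qquad\Xi_n=(\E|\bxi_n|^2)^{1/2},\qquad Z_n=\Xi_n+\frac a{2K}\ms{\be_n},\qquad\bar a=\frac{a\gamma}2 .
\]

\emph{Step 1: the component outside the subspace.} By~\eqref{eq:xi}, \eqref{eq:chi}, \eqref{eq:fast} and Assumption~\ref{as:quant},
\begin{align*}
\Xi_n&\le(1-a\gamma)\Xi_{n-1}+\gamma K\ms{\be_{n-1}}+K\ms{\bu_n},\\
\ms{\be_n}&\le\beta_c\ms{\bchi_n}+\sigma_c\le(\beta_c+\gamma K)\ms{\be_{n-1}}+\gamma K\Xi_{n-1}+\ms{\bu_n}+\sigma_c .
\end{align*}
Condition~\eqref{eq:gamma} gives $\beta_c+\gamma K+2\gamma K^2/a\le1-\bar a$. Hence
\begin{equation}\label{eq:Z}
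Z_n\le(1-\bar a)Z_{n-1}+C(\ms{\bu_n}+\sigma_c).
\end{equation}

\emph{Step 2: the gradient terms.} Let $i\in\cI_n$. The vector $\bth_{i-1}-\bth_{(n-1)T}$ has zero mean given $\cF_{(n-1)T}$, and its mean-square norm is at most $\mu\sqrt T\sigma_d\le\zeta$. Therefore
\begin{equation}\label{eq:within}
\E\|\bx_{n-1}-\bw^o_{i-1}\|^2\le D_{n-1}^2+(KZ_{n-1}+\zeta)^2 .
\end{equation}
By~\eqref{eq:mvt}, there is an $\cF_{(n-1)T}$-measurable matrix $\bH$, common to the block, such that
\begin{equation}\label{eq:expand}
\bg_i(\bx_{n-1})-b=\bH(\cU\bmm_{n-1}+\cV\bp_{n-1})+\beps_i-\bs_i(\bx_{n-1}).
\end{equation}
Here $\beps_i=\nabla J(\bx_{n-1}-\bth_{i-1})-\nabla J(\bx_{n-1}-\bth_{(n-1)T})$ satisfies $\ms{\beps_i}\le h\zeta$. The noise terms at different iterations are orthogonal, so
\begin{equation}\label{eq:u}
\ms{\bu_n}\le\alpha(h+\beta_s)(D_{n-1}+KZ_{n-1}+\zeta)+\mu\sqrt T\sigma_s .
\end{equation}
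The same bound holds for each partial sum of the sum defining $\bu_n$.

\emph{Step 3: the component inside the subspace.} Substituting~\eqref{eq:expand} in~\eqref{eq:m} gives
\[
\bmm_n=\Big[(I-\alpha\cU^\top\bH\cU)\bmm_{n-1}+\mu\sum_{i\in\cI_n}\cU^\top\big(\bs_i(\bx_{n-1})-\bd_i\big)\Big]-\alpha\cU^\top\bH\cV\bp_{n-1}-\mu\sum_{i\in\cI_n}\cU^\top\beps_i .
\]
The terms in the bracket are mutually orthogonal. Put $\varrho^2=(1-\alpha\lambda)^2+\alpha^2\beta_s^2$. By~\eqref{eq:su} and~\eqref{eq:within}, the second moment of the bracket is at most $\varrho^2D_{n-1}^2+\mu\alpha\sigma_\star^2+\alpha^2\beta_s^2(KZ_{n-1}+\zeta)^2$. Thus
\begin{equation}\label{eq:D}
D_n\le\sqrt{\varrho^2D_{n-1}^2+\mu\alpha\sigma_\star^2}+\alpha(h+\beta_s)(KZ_{n-1}+\zeta).
\end{equation}
For small $\alpha_0$ we have $1-\alpha\lambda\le\varrho\le1-\alpha\lambda+C\alpha^2<1$. The map $t\mapsto(\varrho^2t^2+\mu\alpha\sigma_\star^2)^{1/2}$ is increasing and $\varrho$-Lipschitz on $[0,\infty)$. Its fixed point satisfies
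\begin{equation}\label{eq:tstar}
t_\star=\sigma_\star\sqrt{\frac{\mu}{2\lambda-\alpha(\lambda^2+\beta_s^2)}}\le\sigma_\star\sqrt{\frac\mu{2\lambda}}+C\zeta,\qquad\alpha t_\star\le C\zeta,
\end{equation}
because $\alpha\sqrt\mu\,\sigma_\star\le\zeta$.

\emph{Step 4: proof of (a).} Let $D'_n=(D_n-t_\star)_+$. For small $\alpha_0$, relations~\eqref{eq:Z} and~\eqref{eq:u}--\eqref{eq:tstar} yield a constant $C_1$ with
\begin{equation}\label{eq:coupled}
D'_n\le\varrho D'_{n-1}+C_1\alpha(Z_{n-1}+\zeta),\qquad Z_n\le(1-\bar a/2)Z_{n-1}+C_1(\alpha D'_{n-1}+\zeta).
\end{equation}
Set $Y_n=D'_n+(4C_1\alpha/\bar a)Z_n$ and $\rho_1=\varrho+4C_1^2\alpha^2/\bar a$. For small $\alpha_0$,
\[
1-\bar a/4\le\rho_1\le1-\alpha\lambda+C\alpha^2\le1-\alpha\lambda/2 .
\]
Then~\eqref{eq:coupled} gives $Y_n\le\rho_1Y_{n-1}+C\alpha\zeta$, and so $D'_n\le Y_n\le\rho_1^nY_0+C\zeta$. We insert this in the second inequality of~\eqref{eq:coupled} and sum the geometric series, using $\rho_1-(1-\bar a/2)\ge\bar a/4$. Since $Y_0+Z_0\le C(\|w^o\|+\|b\|)$, we obtain
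\begin{equation}\label{eq:final}
D'_n+Z_n\le C\rho_1^n(\|w^o\|+\|b\|)+C\zeta .
\end{equation}
For $n=\lfloor i/T\rfloor$ we have $\ms{\bw_i-\bw^o_i}\le t_\star+D'_n+KZ_n+\zeta$. Also $\alpha n\ge\mu i-\alpha$, so $\rho_1^n\le Ce^{-(1-C\alpha)\lambda\mu i}$. With~\eqref{eq:tstar} and~\eqref{eq:final}, this proves~\eqref{eq:main}.

\emph{Step 5: proof of (b).} Define $\overline\bw_0=0$ and $\overline\bw_i=\overline\bw_{i-1}-\mu\cP\bg_i(\bw_{i-1})$. Then $\overline\bw_{nT}=\cP\bx_n$. Since $\cP b=0$, for $n=\lfloor i/T\rfloor$ we have
\[
\bw_i-\overline\bw_i=\cV\bp_n+\mu\cP\sum_{j=nT+1}^i\big(\bg_j(\bx_n)-b\big).
\]
Let $Q_i=\ms{\bw_i-\overline\bw_i}$. By~\eqref{eq:u} for partial sums, \eqref{eq:tstar} and~\eqref{eq:final}, $\limsup_iQ_i\le C\zeta$. Now let $\bdel_i=\cU^\top(\overline\bw_i-\bw^c_i)$. By~\eqref{eq:mvt}, for an $\cF_{i-1}$-measurable matrix $\bH$,
\[
\bdel_i=(I-\mu\cU^\top\bH\cU)\bdel_{i-1}-\mu\cU^\top\bH(\bw_{i-1}-\overline\bw_{i-1})+\mu\cU^\top\big(\bs_i(\bw_{i-1})-\bs_i(\bw^c_{i-1})\big).
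\]
The last term is orthogonal to the others. Assumption~\ref{as:iid} and convexity of the square give
\begin{align*}
\E\|\bdel_i\|^2&\le\big((1-\mu\lambda)\ms{\bdel_{i-1}}+\mu hQ_{i-1}\big)^2+\mu^2\beta_s^2\big(\ms{\bdel_{i-1}}+Q_{i-1}\big)^2\\
&\le(1-\mu\lambda+2\mu^2\beta_s^2)\,\E\|\bdel_{i-1}\|^2+(\mu h^2/\lambda+2\mu^2\beta_s^2)\,Q_{i-1}^2 .
\end{align*}
If $4\alpha_0\beta_s^2\le\lambda$, it follows that $\limsup_i\E\|\bdel_i\|^2\le C\zeta^2$. The bound $\ms{\bw_i-\bw^c_i}\le\ms{\bdel_i}+Q_i$ completes the proof.\hfill$\square$

\section{Variable-rate analysis}\label{app:rate}
With $\Delta=\mu\sqrt T$ we have $\zeta=\Delta(\sigma_s+\sigma_d+\sqrt M/2)$. If $\mu T\le\alpha_0$, then~\eqref{eq:chi}, \eqref{eq:u}, \eqref{eq:tstar} and~\eqref{eq:final} give
\[
\limsup_{n\to\infty}\ms{\bchi_n}\le\limsup_{n\to\infty}\big(CZ_{n-1}+\ms{\bu_n}\big)\le C\Delta .
\]
By~\eqref{eq:length} and Jensen's inequality, the expected message lengths have limit superior at most $B\triangleq2\max_kM_k\,(2+\log_2(2+C))$. This number does not depend on $\mu$ or $T$, and every link has average rate at most $B/T$. Take $C_0=2B/\alpha_0$. For $C_0\mu\le R\le1$, the choice $T=\lceil B/R\rceil\le2B/R$ gives $\mu T\le\alpha_0$, $B/T\le R$ and $\zeta\le C\mu/\sqrt R$. Theorem~\ref{th:rate} now follows from Theorem~\ref{th:mse}.\hfill$\square$

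\section{Fixed-rate analysis}\label{app:fixed}
\emph{Step 1: the noiseless map.} In the fixed-rate version, $\bx_n=\bphi_n$ after each block. Let $\bz_n=(\bmm_n,\bxi_n)$, computed after the overwriting. For $z=(m,\xi)$ with $\xi=\col\{p,q\}$, define
\[
\Phi(z)=\big(m+\cU^\top u,\ (I+\gamma F)\xi+\col\{\cV^\top u,0\}\big),\qquad u=-\alpha\big(\nabla J(w^o+\cU m+\cV p)-b\big).
\]
Then $\Phi(0)=0$. Let $\iota(f)=(\cU^\top f,\col{\{\cV^\top f,0\}})$, which is the change in the state when $f$ is added to the estimate. We have
\begin{equation}\label{eq:z}
\bz_n=\Phi(\bz_{n-1})+\iota(\bnu_n-\bff_n),\qquad\bnu_n=\mu\sum_{i\in\cI_n}\bs_i(\bx_{n-1}),\qquad\bff_n=\bchi_n-\cC(\bchi_n).
\end{equation}
If two states differ by $(m,\xi)$, then by~\eqref{eq:mvt} and~\eqref{eq:fast} their images under $\Phi$ differ by some $(m',\xi')$ with
\[
\|m'\|\le(1-\alpha\lambda)\|m\|+\alpha hK|\xi|,\qquad|\xi'|\le(1-a\gamma)|\xi|+\alpha hK(\|m\|+K|\xi|).
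\]
So for small $\alpha$, the map $\Phi$ is $(1-\alpha\lambda/2)$-Lipschitz in the norm $\|z\|_*=\|m\|+\frac{\lambda}{2hK}|\xi|$.

Fix any $\alpha_1\le\alpha_0/2$ such that this holds for all $\alpha\le2\alpha_1$, and let $\mu\le\alpha_1$. Then $\alpha\in[\alpha_1,2\alpha_1]$, and $\Phi$ contracts by the factor $\rho_2=1-\alpha_1\lambda/2$. By~\eqref{eq:chi} with $\be_{n-1}=0$, there is $K_1\ge1$, independent of $\mu$, such that
\begin{equation}\label{eq:K1}
\|\cU m+\cV p\|\le K_1\|z\|_*,\qquad\|\iota(f)\|_*\le K_1\|f\|,\qquad\|\bchi_n-\bnu_n\|\le K_1\|\bz_{n-1}\|_* .
\end{equation}

\emph{Step 2: parameters and potential.} Choose
\[
\vartheta=\frac{1+\rho_2}2,\qquad\Lambda=\Big(\frac{3K_1^2}{\vartheta}\Big)^{2N},\qquad c_0=\frac1{2K_1\Lambda},\qquad\delta=\frac{\vartheta-\rho_2}{2K_1},\qquad0<\eta\le\frac{c_0\delta}{\sqrt N}.
\]
In the estimates below, $C$ may depend on $\alpha_1$, but not on $\eta$, $\Gamma$, $w^o$ or $b$. We take $\mu$ small enough that $r_{\min}=\Gamma\sqrt\mu\le1$. Let $r_{k,n}\ge r_{\min}$ be the range of agent $k$ after block $n$. Define the random scalars
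\[
S_n=\max\Big\{\|\bz_n\|_*,\ c_0\max_kr_{k,n}\Big\},\qquad G_n=\Big(\prod_{k=1}^Nr_{k,n}\Big)^{1/N},\qquad\Psi_n=\frac{S_n^4}{G_n^2},
\]
and let $\Psi_\star=c_0^4r_{\min}^2$. We always have $\Psi_n\ge c_0^2S_n^2$ and $G_n\ge\max\{\vartheta G_{n-1},r_{\min}\}$. Write $S=S_{n-1}$, and let $\mathcal O_n$ be the event that some agent overflows in block $n$. Then
\begin{equation}\label{eq:f}
\|\bff_n\|\le\frac{\eta\sqrt N}{c_0}S+\|\bchi_n\|1_{\mathcal O_n}\le\delta S+\|\bchi_n\|1_{\mathcal O_n}.
\end{equation}
Call block $n$ \emph{quiet} if $\|\bnu_n\|\le\delta S$, and \emph{loud} otherwise. There are three cases.

\emph{(i) Quiet, without overflow.} By~\eqref{eq:z} and~\eqref{eq:f}, $\|\bz_n\|_*\le(\rho_2+2K_1\delta)S=\vartheta S$. Hence $S_n\le\max\{\vartheta S,c_0r_{\min}\}$, and so $\Psi_n\le\max\{\vartheta^2\Psi_{n-1},\Psi_\star\}$.

\emph{(ii) Quiet, with overflow.} Here $\|\bchi_n\|\le2K_1S$, so $\|\bz_n\|_*\le\vartheta S+2K_1^2S\le3K_1^2S$. An overflowing agent has $r_{k,n-1}<2K_1S$, and therefore $c_0r_{k,n}\le S$. The other ranges do not grow. Thus $S_n\le3K_1^2S$, while $G_n\ge\vartheta\Lambda^{1/N}G_{n-1}$. The choice of $\Lambda$ gives $\Psi_n\le\vartheta^2\Psi_{n-1}$. In this case we also have $S>r_{\min}/(2K_1)=c_0\Lambda r_{\min}$, and hence $\Psi_{n-1}\ge\Lambda^2\Psi_\star\ge2\Psi_\star$.

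\emph{(iii) Loud.} However large the noise is, each quantizer output has norm at most twice its range. Since $\bnu_n-\bff_n=\cC(\bchi_n)-(\bchi_n-\bnu_n)$, we get $\|\bnu_n-\bff_n\|\le(2\sqrt N/c_0+K_1)S$. Ranges grow by at most the factor $\Lambda$. So $S_n\le CS$ and $\Psi_n\le K_2\Psi_{n-1}$, with $K_2$ independent of $\mu,\eta,\Gamma$. This deterministic bound is the reason that two noise moments suffice.

\emph{Step 3: proof of (a).} We have $\E_{(n-1)T}\|\bnu_n\|^2\le\mu\alpha(\beta_s^2K_1^2S^2+\sigma_s^2)$ and $S\ge c_0\Gamma\sqrt\mu$. By Markov's inequality, the conditional probability of a loud block is at most $\pi=C(\mu+\Gamma^{-2})$. Take $\Gamma$ large and then $\mu_0$ small, so that $K_2\pi\le\vartheta-\vartheta^2$.

Let $W_n=(\Psi_n-\Psi_\star)_+$. Cases (i) and (ii) give $W_n\le\vartheta^2W_{n-1}$, and case (iii) gives $W_n\le K_2(W_{n-1}+\Psi_\star)$. Therefore $\E W_n\le\vartheta\,\E W_{n-1}+K_2\pi\Psi_\star$, and
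\begin{equation}\label{eq:W}
\E W_n\le\vartheta^n\Psi_0+C\pi\Gamma^2\mu,\qquad c_0^2\,\E S_n^2\le\E\Psi_n\le\vartheta^n\Psi_0+C\Gamma^2\mu .
\end{equation}
Since $G_0=1$, we have $\Psi_0\le C(1+\|w^o\|+\|b\|)^4$. For $n=\lfloor i/T\rfloor$ we have $\|\bw_i-w^o\|\le K_1S_n$ and $n\ge\mu i/(2\alpha_1)-1$. This proves~\eqref{eq:fixed}. Each message has a fixed length that depends only on $M_k$ and $\eta$, and $T\ge\alpha_1/\mu$ iterations are available to send it. This proves the claim on the links.

\emph{Step 4: proof of (b).} The normalized sums $\overline\bs_T=T^{-1/2}\sum_{i=1}^T\bs^o_i$ converge in law to a Gaussian vector with the same second moment. Their squared norms are therefore uniformly integrable:
\[
\upsilon(t)\triangleq\sup_T\E\big[\|\overline\bs_T\|^21_{\{\|\overline\bs_T\|>t\}}\big]\to0\qquad\text{as }t\to\infty .
\]
Write $\bnu_n=\bnu^o_n+\bnu'_n$ with $\bnu_n^o=\mu\sum_{i\in\cI_n}\bs^o_i$. The vector $\bnu_n^o$ is independent of $\cF_{(n-1)T}$ and has the law of $\sqrt{\mu\alpha}\,\overline\bs_T$. By Assumption~\ref{as:iid}, $\E_{(n-1)T}\|\bnu'_n\|^2\le C\mu S^2$.

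A loud block requires $\|\bnu_n'\|>\delta S/2$ or $\|\bnu^o_n\|>c_1\Gamma\sqrt{\mu\alpha}$, where $c_1=\delta c_0/(2\sqrt{2\alpha_1})$. Step 3 thus remains valid with
\[
\pi=C\varepsilon'/\Gamma^2,\qquad\varepsilon'\triangleq\mu\Gamma^2+\upsilon(c_1\Gamma).
\]
We now bound the overflow term in~\eqref{eq:f}. In case (ii), $\Psi_{n-1}\le2W_{n-1}$, so $\|\bchi_n\|^2\le CS^2\le CW_{n-1}$. In case (iii), $\|\bchi_n\|\le(1+K_1/\delta)\|\bnu_n\|$, and
\[
\E\big[\|\bnu_n\|^21_{\text{loud}}\big]\le C\mu\,\E S^2+2\mu\alpha\big(\upsilon(c_1\Gamma)+c_1^2\Gamma^2\pi\big).
\]
With~\eqref{eq:f} and~\eqref{eq:W}, these bounds give $\limsup_n\E\|\bff_n\|^2\le C\mu(\varepsilon'+\eta^2\Gamma^2)$.

Let $\bz_n^\circ$ and $\bw_i^\circ$ be the state and estimates of~\eqref{eq:alg} run on the same data, with the same $T$ and no quantization. They obey~\eqref{eq:z} with their own gradient noise and with $\bff_n=0$. Put $\Upsilon_n=(\E\|\bz_n-\bz_n^\circ\|_*^2)^{1/2}$. By~\eqref{eq:K1} and Assumption~\ref{as:iid},
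\[
\Upsilon_n\le\big(\rho_2+K_1^2\beta_s\sqrt{\mu\alpha}\big)\Upsilon_{n-1}+K_1\ms{\bff_n}.
\]
The coefficient of $\Upsilon_{n-1}$ is at most $\vartheta$ for small $\mu$. Applying Theorem~\ref{th:mse}(b) to $\bw^\circ_i$, for which $\zeta^2=\mu\alpha\sigma_s^2$, we conclude that
\[
\limsup_{i\to\infty}\E\|\bw_i-\bw_i^c\|^2\le\mu\Big(C'\alpha_1\sigma_s^2+C\big(\upsilon(c_1\Gamma)+\eta^2\Gamma^2+\mu\Gamma^2\big)\Big),
\]
where $C'$ does not depend on $\alpha_1$. Choosing $\alpha_1$, $\Gamma$, $\eta$ and $\mu_0$, in this order, makes the right side at most $\varepsilon\mu$.\hfill$\square$

\section{Lower bounds}\label{app:lower}
\emph{Proof of (a).} Choose a unit vector $f\in\mathbb{R}^{M_k}$ such that the i.i.d.\ zero-mean scalars $\omega_j=f^\top\sum_{\ell\ne k}\cP_{k\ell}\bs^o_{\ell,j}$ have variance $\sigma_0^2>0$. For a window of iterations $i+1,\ldots,i+\tau$, let $\Sigma=\sum_{j=i+1}^{i+\tau}\omega_j$. A standard Gaussian variable has mass less than $0.4$ in any interval of length one, and distribution functions converge uniformly in the central limit theorem. So there is $\tau_0\ge1$ such that
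\begin{equation}\label{eq:anti}
\sup_{t\in\mathbb{R}}\ \mathbb{P}\big[|\Sigma-t|\le\sigma_0\sqrt\tau/2\big]\le\tfrac12\qquad\text{for all }\tau\ge\tau_0 .
\end{equation}

Both parts of Theorem~\ref{th:mse}, with $T=1$ and no quantization, give $\ms{\bw^c_j-\bw^o_j}\le C\sqrt\mu$ for small $\mu$ and all large $j$. By~\eqref{eq:central}, \eqref{eq:mvt} and Assumption~\ref{as:iid},
\[
\ms{\bw^c_j-\bw^c_{j-1}-\mu\cP\bs^o_j}\le\mu(h+\beta_s)\ms{\bw^c_{j-1}-\bw^o_{j-1}} .
\]
Summing over the window, we find a constant $C_2$ such that, for all large $i$,
\begin{equation}\label{eq:window}
f^\top\bw^c_{k,i+\tau}=f^\top\bw^c_{k,i}+\mu\sum_{j=i+1}^{i+\tau}f^\top\cP_{kk}\bs^o_{k,j}+\mu\Sigma+\mathcal R,\qquad\E\mathcal R^2\le C_2\mu^3\tau^2 .
\end{equation}
Let $c_2=\min\{1/(16N),\,\sigma_0^2/(128C_2)\}$ and $\tau=\lfloor c_2/(R+\mu)\rfloor$. For small $\mu_0$ and $R_0$ we have $\tau\ge\tau_0$, and then $\tau\ge c_2/(2(R+\mu))$. Since $\mu\tau\le c_2$, Markov's inequality gives $\mathbb{P}[|\mathcal R|>\mu\sigma_0\sqrt\tau/4]\le1/8$.

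Agent $k$ receives bits at average rate at most $NR\le1/(16\tau)$. Hence, for infinitely many of the consecutive windows of length $\tau$, the expected number of bits received is at most $1/8$. Take such a window with $i$ large. With probability at least $7/8$, it is silent, meaning that agent $k$ receives nothing in it.

Let $\widehat\bw$ be the estimate that agent $k$ would produce at time $i+\tau$ from its own observations, the seed, and the strings received through time $i$, if all later strings were empty. The scalar
\[
\Theta_0=f^\top\Big(\widehat\bw-\bw^c_{k,i}-\mu\sum_{j=i+1}^{i+\tau}\cP_{kk}\bs^o_{k,j}\Big)
\]
is determined by $\cF_i$, the drift, and the samples of agent $k$. It is therefore independent of $\Sigma$. By~\eqref{eq:anti}, $|\Theta_0-\mu\Sigma|>\mu\sigma_0\sqrt\tau/2$ with probability at least $1/2$.

When the window is silent, \eqref{eq:window} gives $f^\top(\bw_{k,i+\tau}-\bw^c_{k,i+\tau})=\Theta_0-\mu\Sigma-\mathcal R$. By the union bound, with probability at least $\frac12-\frac18-\frac18=\frac14$ this error has magnitude at least $\mu\sigma_0\sqrt\tau/4$. So, for infinitely many $i$,
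\[
\E\|\bw_{k,i+\tau}-\bw^c_{k,i+\tau}\|^2\ge\frac{\mu^2\sigma_0^2\tau}{64}\ge\frac{c_2\sigma_0^2}{128}\cdot\frac{\mu^2}{R+\mu}.
\]

\emph{Proof of (b).} Here $w^o_k=t\,\cP_{k\ell}f$, and the observations of agent $k$ do not depend on $t$. Draw $t$ uniformly from $[0,1]$, independently of the seed. Write the projection of $\bw_{k,i}$ on the line spanned by $\cP_{k\ell}f$ as $\hat t\,\cP_{k\ell}f$. Given the seed, $\hat t$ takes at most $2^{Ri}$ values. The points within distance $2^{-Ri}/4$ of these values form a set of measure at most $1/2$. Therefore
\[
\tfrac1{32}\|\cP_{k\ell}f\|^2\,2^{-2Ri}\le\E\|\bw_{k,i}-w^o_k\|^2\le C(\mu+e^{-c\mu i}).
\]
For $i=\lceil\ln(1/\mu)/(c\mu)\rceil$ the right side is at most $2C\mu$. Hence $2Ri\ln2\ge\ln(1/\mu)-O(1)$, which is the claim.\hfill$\square$

\end{document}
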